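\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}

\begin{document}

\begin{titlepage}
\begin{center}
{\large Translational Gravity to all orders, with a cosmological constant}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vglue 1cm

\noindent In the perturbation scheme of Julve and Tiemblo the gravitational
field is described by a diagonal and an antisymmetric matrix, and only the
former enters at first order. We give the general first order solution in
closed form, for any cosmological constant and with no gauge condition. Every
analytic first order solution is shown to be, locally, the first term of a
convergent series that solves Einstein's equations exactly. Two non-constant
antisymmetric components suffice for this. On a flat background we find the
exact condition for the metric to stay diagonal at second order, and a pair of
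waves for which one antisymmetric component is not enough in any gauge.
Finally, the first order is shown to describe an isolated source only if its
field is static, while the scheme becomes complete when the gravitational
constant is identified with the square of the expansion parameter.

\vglue 0.5cm

\noindent{\it Keywords}: Gauge translations; diagonal metrics; cosmological
constant; convergence of perturbation series.

\vglue 1cm

\begin{center}
{\it PACS}: 04.20.Cv, 04.20.Fy, 04.25.Nx
\end{center}
\end{titlepage}

\section{Introduction}

How far a good choice of variables can simplify Einstein's equations is an old
question, and a diagonal metric is the simplest outcome one could hope for.
Riemannian metrics in three dimensions can always be diagonalized locally
\cite{DY}. In four dimensions this fails in general \cite{Tod}, although
analytic metrics can be made block diagonal \cite{GV}. For a diagonal metric
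the vacuum equations are ten conditions on four functions. Hadad and Zakharov
\cite{HZ} asked whether these are compatible, and proved that they are when the
metric is independent of one coordinate.

The gauge theory of translations suggests an intermediate course. Julve and
Tiemblo \cite{JT10,JT13} write the tetrad as a maximally symmetric one plus a
length $\lambda$ times the translational connection, which they take to be a
diagonal plus an antisymmetric matrix. The metric is then diagonal at first
order in $\lambda$, but not beyond. In \cite{JT13} they solved the first order
equations on Minkowski space in the harmonic gauge, in terms of four functions
of three variables. The higher orders were left open. So was the case of a
cosmological constant $\Lambda$, whose first order equations are written in
\cite{JT10}. Linear fields on (anti-)de Sitter space are well understood in
other gauges \cite{Muk,ABK}, but those descriptions are not diagonal.

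This paper solves both problems locally. It also determines which
gravitational fields the scheme describes, and here it corrects \cite{JT13}: a
diagonal first order is a restriction on the field, and not only a choice of
variables.

Section 2 recalls the variables and works out their gauge freedom. In Section 3
we construct a class of explicit first order solutions for arbitrary $\Lambda$.

Section 4 proves that these generate all first order solutions (Result 1), and
identifies the linear fields so obtained (Result 2).

Section 5 continues the first order solutions to convergent series (Result 3).
Section 6 shows that the antisymmetric variables cannot be dispensed with
(Result 4), which answers the general question of \cite{HZ} in the negative.
Conclusions and open problems are collected in Section 7.

\section{Dynamical variables and gauge freedom}

Let $\eta={\rm diag}(\epsilon_i)={\rm diag}(1,1,1,-1)$. All sums are written
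explicitly. The background is $g(0)=\sigma^{-2}\eta$, where $\sigma>0$ obeys
$\partial_i\partial_j\sigma=\kappa\,\eta_{ij}$ with $\kappa$ constant. Thus
$\sigma_i\equiv\partial_i\sigma$ depends on $x^i$ alone. We put
\[
\Box_i=\epsilon_i\partial_i^2,\quad D_i=\epsilon_i\sigma_i\partial_i,\quad
N_i=\epsilon_i\sigma_i^2,\quad \Box=\sum\Box_i,\quad D=\sum D_i .
\]
The background has constant curvature $k=2\kappa\sigma-\sum N_i$, and
$\Lambda=3k$. The Riemannian form used in \cite{JT10,JT13} is
$\sigma=1+\frac k4\sum\epsilon_i(x^i)^2$. The flat slicing of de Sitter space,
$\sigma=-x^4/\ell$, is covered too.

The metric of the scheme, equation (23) of \cite{JT13} with a factor
$\sigma^{-2}$ taken out of the variables, is
\begin{equation}\label{g}
g_{ij}=\sigma^{-2}\Big[\eta_{ij}+\lambda d_{ij}
+\frac{\lambda^2}{4}\sum_l\epsilon_l(d+a)_{il}(d+a)_{jl}\Big].
\end{equation}
Here $d=d(0)+\lambda d(1)+\cdots$ is diagonal and
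$a=a(0)+\lambda a(1)+\cdots$ is antisymmetric. The field equations are
$R_{ij}=\Lambda g_{ij}$. We write $d_i=\epsilon_id_{ii}$ and $d(0)_i=2u_i$. For
$i\ne j$ the sum in (\ref{g}) equals
\begin{equation}\label{off}
(d_j-d_i)\,a_{ij}+\sum_{l\ne i,j}\epsilon_l\,a_{il}a_{jl}.
\end{equation}

We call $h$ a {\it linear field} if $\sigma^{-2}(\eta+\lambda h)$ solves the
field equations to first order, and a {\it first order solution} if it is also
diagonal. A gauge transformation, generated by $v^i=\epsilon_iv_i$, adds to $h$
the term
\begin{equation}\label{gauge}
\partial_iv_j+\partial_jv_i-2\sigma^{-1}\eta_{ij}\sum_l\epsilon_l\sigma_lv_l .
\end{equation}
The linearized Weyl tensor $W[h]$ of $\eta+\lambda h$ is gauge invariant. Its
indices are moved with $\eta$.

Unless stated otherwise, functions are smooth on an open coordinate box. We use
two classical facts.
\begin{enumerate}
\item[(a)] A non-zero differential operator with constant coefficients maps the
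smooth functions on a box onto themselves \cite{Mal}.
\item[(b)] A linear field with $W=0$ is pure gauge. On flat space, a tensor
with the symmetries of the Riemann tensor that obeys the differential Bianchi
identity is the linearized Riemann tensor of some perturbation \cite{Cal,Kh}.
\end{enumerate}
From (a) it follows that the system
\begin{equation}\label{prim}
\partial_j\psi=w,\qquad\Box\psi=f
\end{equation}
is solvable whenever $\Box w=\partial_jf$. Indeed, for any primitive $\psi$ of
$w$ the error $\Box\psi-f$ is independent of $x^j$, and a function of the other
variables removes it. The same holds in three variables.

We now ask when a gauge term can cancel the off-diagonal part of a symmetric
tensor $X$, that is, when one can solve
\begin{equation}\label{K}
\partial_iv_j+\partial_jv_i=X_{ij}\qquad(i\ne j).
\end{equation}
Define
\begin{align*}
\Pi_1X&=\partial_2\partial_3X_{14}+\partial_1\partial_4X_{23},\\
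\Pi_2X&=\partial_1\partial_3X_{24}+\partial_2\partial_4X_{13},\\
\Pi_3X&=\partial_1\partial_2X_{34}+\partial_3\partial_4X_{12}.
\end{align*}
Substitution shows that (\ref{K}) requires
\begin{equation}\label{Pi}
\Pi_1X=\Pi_2X=\Pi_3X .
\end{equation}
Conversely, assume (\ref{Pi}) and write $X_{ij}=\partial_i\partial_jf_{ij}$
with $f_{ij}=f_{ji}$. Then $r=f_{12}+f_{34}-f_{14}-f_{23}$ is annihilated by
$\partial_1\partial_2\partial_3\partial_4$, so $r=\sum r_m$ with
$\partial_mr_m=0$. Subtracting $r_1+r_2$ from $f_{12}$ and $r_3+r_4$ from
$f_{34}$ leaves $X$ unchanged and makes $r$ vanish. Treating $f_{13}$ and
$f_{24}$ likewise, we reach $f_{12}+f_{34}=f_{13}+f_{24}=f_{14}+f_{23}$. These
are the conditions for the algebraic system $y_i+y_j=f_{ij}$ to be solvable,
and $v_i=\partial_iy_i$ then solves (\ref{K}). Only integrations along the axes
are needed, so $v$ is analytic if $X$ is.

When $X=0$ and $i,j,l$ are distinct, $\partial_j\partial_lv_i$ is symmetric in
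$j,l$ and antisymmetric in $i,j$, so it vanishes. Hence $\partial_jv_i$ depends
only on $x^i,x^j$, and equals $\partial_i\partial_jF_{ij}$ for some
$F_{ij}(x^i,x^j)=-F_{ji}$. The difference $v_i-\sum_j\partial_iF_{ij}$ depends
on $x^i$ alone and can be absorbed in one $F_{ij}$. The gauge transformations
that preserve diagonality are therefore exactly
\begin{equation}\label{F}
v_i=\sum_{j\ne i}\partial_iF_{ij},\qquad F_{ij}=-F_{ji}=F_{ij}(x^i,x^j).
\end{equation}

\section{A class of explicit solutions}

It is convenient to let the conformal factor vary as well. As is well known,
$\tilde\sigma^{-2}\tilde g$ satisfies $R_{ij}=\Lambda g_{ij}$ if and only if,
for some function $\mu$,
\[
\tilde\sigma\tilde R_{ij}+2\tilde\nabla_i\tilde\nabla_j\tilde\sigma=\mu\,\tilde g_{ij},
\qquad
\Lambda=3\tilde\sigma\mu-\tfrac12\tilde\sigma^2\tilde R-3|\tilde\nabla\tilde\sigma|^2 .
\]
Take $\tilde g={\rm diag}\big(\epsilon_i(1+2\lambda U_i)\big)$,
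$\tilde\sigma=\sigma+\lambda s$ and $\mu=2\kappa+\lambda\nu$, so that
$u_i=U_i-s/\sigma$. With $U=\sum U_i$, the linearized Ricci tensor of
$\tilde g$ is
\begin{equation}\label{Ric}
-\partial_iw_j-\partial_jw_i-\eta_{ij}\Box U_i,\qquad
w_i=\partial_i(\tfrac12U-U_i).
\end{equation}
The first order equations become
\begin{align}
2\partial_i\partial_js&=\sigma\,\partial_i\partial_j(U-U_i-U_j)
+2\sigma_i\partial_jU_i+2\sigma_j\partial_iU_j\quad(i\ne j),\label{E1}\\
\nu&=\big[2\Box_is-\sigma\Box_i(U-2U_i)\big]
+\big[(2D-4D_i-\sigma\Box-4\kappa)U_i\big],\label{E2}\\
0&=\sigma\nu+2\kappa s+\tfrac13\sigma^2\Big(\Box U-\sum\Box_iU_i\Big)
-2\Big(Ds-\sum N_iU_i\Big).\label{E3}
\end{align}

We single out the index 4. The signs $\epsilon_i$ play no role below, so any
other index would do. In the rest of this section $(i,j,l)$ is a permutation of
$(1,2,3)$. Let $\Phi(x^1,x^2,x^3)$ satisfy $\Box\Phi=0$, put $L_i=D_i-\kappa$,
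and define
\begin{equation}\label{pot}
\phi=\Box_1\Box_2\Box_3\Phi,\qquad I_i=L_i\Box_j\Box_l\Phi,\qquad
t_i=\Box_iL_jL_l\Phi .
\end{equation}
We write $I=\sum I_i$, $t=\sum t_i$ and $Z=\sum_{i\ne j}D_jI_i$. Operators
$L$ and $\Box$ with different indices commute, while
$\partial_iL_i=\sigma_i\Box_i$ and $[\Box_i,L_i]=2\kappa\Box_i$. Together with
$\Box\Phi=0$ this gives
\begin{equation}\label{id}
\begin{gathered}
\partial_iI_i=\sigma_i\phi,\qquad\partial_jt_i=\sigma_jI_l,\qquad
\Box I_i=2\kappa\phi,\\
\Box_it_i=-L_jI_l-L_lI_j,\qquad\sum L_it_i=L_1L_2L_3\Box\Phi=0 .
\end{gathered}
\end{equation}
We claim that (\ref{E1})--(\ref{E3}) are solved by
\begin{equation}\label{sol}
U_i=-I_i,\quad U_4=\sigma\phi-I,\quad s=\tfrac12\sigma^2\phi-\sigma I+t,\quad
\nu=\kappa\sigma\phi+2\kappa I-2Z .
\end{equation}

By (\ref{id}), the derivatives of $s$ are
\begin{equation}\label{ds}
\partial_4s=\sigma_4U_4,\qquad
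\partial_1s=\tfrac12\sigma^2\partial_1\phi-\sigma_1I_1
-\sigma\partial_1(I_2+I_3)+\partial_1t_1 .
\end{equation}
The first relation gives (\ref{E1}) for the pair $(1,4)$, because $U_1,U_2,U_3$
do not depend on $x^4$. The second gives
\[
\partial_1\partial_2s=\tfrac12\sigma^2\partial_1\partial_2\phi
-\sigma\partial_1\partial_2I_3-\sigma_1\partial_2I_1-\sigma_2\partial_1I_2 .
\]
This is (\ref{E1}) for the pair $(1,2)$, since
$\partial_1\partial_2(U_3+U_4)=\sigma\partial_1\partial_2\phi-2\partial_1\partial_2I_3$.

For the index 4, using $\Box U_4=2D\phi-2\kappa\phi$ and
$DU_4=N_4\phi+\sigma D\phi-Z$, the right side of (\ref{E2}) is
\[
\big[\kappa\sigma\phi+2\kappa U_4+2N_4\phi\big]
+\big[2\kappa\sigma\phi-2N_4\phi-2Z-4\kappa U_4\big]=\nu .
\]
For the index 1 it is
\begin{align*}
&\big[2\Box_1t_1-\kappa\sigma\phi-2\kappa I_1-2N_1\phi-2D_1(I_2+I_3)\big]\\
&\qquad+\big[2\kappa\sigma\phi+2N_1\phi-2(D_2+D_3)I_1+4\kappa I_1\big],
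\end{align*}
which equals $\nu$ because $\Box_1t_1=\kappa(I_2+I_3)-D_2I_3-D_3I_2$. The other
cases of (\ref{E1}) and (\ref{E2}) follow by symmetry. Lastly, with the sums
over $m$ running from 1 to 4,
\[
\Box U-\sum_m\Box_mU_m=3D\phi-6\kappa\phi,\qquad
Ds-\sum_mN_mU_m=\tfrac12\sigma^2D\phi-\sigma Z+\sum_iD_it_i .
\]
The right side of (\ref{E3}) thus reduces to $-2\sum L_it_i=0$, and the claim
is proved. In the original variables the solution reads
\begin{equation}\label{main}
d(0)_4=\sigma\phi-\frac{2t}{\sigma},\qquad
d(0)_i=-\sigma\phi+2(I_j+I_l)-\frac{2t}{\sigma}.
\end{equation}

For $\sigma=1$ this is $d(0)=\phi\,(-1,-1,-1,1)$, and $\phi\propto1/r$ gives
the static isotropic solution of \cite{JT13}. For $\sigma=-x^4/\ell$ we have
$I_i=t_i=0$, and $\phi=-2M/r$ gives the linearized McVittie metric of a mass in
de Sitter space, as it should.

We shall need the Weyl tensor of (\ref{main}). For a diagonal perturbation, $W$
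is determined linearly by the quantities $\partial_1\partial_2(U_4-U_3)$, with
all permutations of the indices, and by the differences between
$\Box_2U_1+\Box_1U_2+\Box_4U_3+\Box_3U_4$ and its analogues for the other two
pairings. From (\ref{id}) we find
\begin{gather*}
\partial_1\partial_2(U_4-U_3)=\sigma\,\partial_1\partial_2\phi,\qquad
\partial_3\partial_4(U_1-U_2)=0,\\
\Box_2U_1+\Box_1U_2+\Box_4U_3+\Box_3U_4=\sigma\,\Box_3\phi+(D\phi-2\kappa\phi).
\end{gather*}
The last bracket is the same for all pairings and drops out of the differences.
Therefore
\begin{equation}\label{W}
W[d(0)]=\sigma\,W[\phi\,(-1,-1,-1,1)] .
\end{equation}

\section{The general solution at first order in $\lambda$}

We begin with $\sigma=1$, where the equations say that (\ref{Ric}) vanishes for
$U_i=u_i$. Their off-diagonal part states that $w$ solves (\ref{K}) with $X=0$.
So $w$ has the form (\ref{F}), with some functions $G_{ij}(x^i,x^j)$. By (a) we
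can solve $\Box F_{ij}=2G_{ij}$ in the same two variables. The resulting vector
(\ref{F}) preserves diagonality, and it changes $w$ by $-\frac12\Box v=-w$.
Thus the harmonic gauge $w=0$, which is assumed in \cite{JT13}, can always be
reached without leaving the diagonal form.

In this gauge $\phi_m=u_m-\frac12\sum u_i$ is independent of $x^m$, and the
remaining equations give $\Box\phi_m=0$. Inverting, we recover the solution of
\cite{JT13},
\begin{equation}\label{flat}
d(0)_i=\phi_i-\sum_{m\ne i}\phi_m .
\end{equation}

Next let $\sigma$ be arbitrary and let $d(0)$ be any first order solution. Its
Weyl tensor is divergence free with respect to $g(0)$. By the conformal
covariance of the spin two equation \cite{Pen}, $K=\sigma^{-1}W[d(0)]$ is
divergence free with respect to $\eta$. In four dimensions this is equivalent
to the differential Bianchi identity. By (b), $K$ is the linearized Riemann
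tensor of some $h'$ on flat space, and $h'$ is a linear field because $K$ is
trace free.

For any perturbation $h$, the Riemann and Weyl components with four distinct
indices coincide, and they are given by
\begin{equation}\label{dist}
2W_{1234}[h]=\Pi_1h-\Pi_2h
\end{equation}
and its permutations. They vanish for $d(0)$, hence for $K$. So $h'$ satisfies
(\ref{Pi}), and up to gauge it is diagonal and of the form (\ref{flat}).

Solving (\ref{prim}) six times with $f=0$, we write each $\phi_m$ as in
(\ref{pot}), with a potential $\Phi_m$ that is independent of $x^m$ and obeys
$\Box\Phi_m=0$. By (\ref{W}), the sum of the four corresponding fields
(\ref{main}) has Weyl tensor $\sigma K=W[d(0)]$. By (b) it differs from $d(0)$
by a gauge term, which is diagonal and so comes from (\ref{F}). We have proved
the following.

\begin{result}
For any $\Lambda$, the first order solutions on a box are exactly the sums of
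\begin{itemize}
\item four fields (\ref{main}), one for each choice $m$ of the distinguished
index, built from arbitrary potentials with $\partial_m\Phi_m=0$ and
$\Box\Phi_m=0$, and
\item a gauge term (\ref{gauge}) with $v$ of the form (\ref{F}).
\end{itemize}
\end{result}

We turn to the question of which linear fields these are. The components
(\ref{dist}) are, up to sign, the diagonal entries of the magnetic part
$H_{ij}$ of the Weyl tensor. That they vanish for diagonal metrics is classical
(see \cite{DY,Tod}). By Section 2, their vanishing is also sufficient for a
linear field to be gauge equivalent to a diagonal one.

This condition is severe. Let $\sigma=1$, and consider a linear field that
satisfies it for $|\vec x|>R$ and $x^4$ in an interval, with $W\to0$ as
$|\vec x|\to\infty$ at each time. By (\ref{flat}),
$\partial_1\partial_2\partial_3\partial_4W=0$. So the difference of the values
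of $W$ at two times is annihilated by $\partial_1\partial_2\partial_3$.
Integrate this over a cube that has a vertex at $\vec x$ and extends away from
the origin along each axis. As the side grows, the other seven vertices
contribute nothing in the limit. Hence $W$ is independent of time.

The Bianchi identity then makes $\partial_iH_{jl}$ totally symmetric in its
three spatial indices, so $\partial_iH_{ij}=\partial_jH_{ii}=0$. Following the
$x^i$ direction to infinity we get $H_{ij}=0$.

\begin{result}
For any $\Lambda$, a linear field on a box is gauge equivalent to a first order
solution if and only if $H_{11}=H_{22}=H_{33}=0$. For $\sigma=1$, the exterior
field of a bounded source, with curvature decaying at spatial infinity, has
this property if and only if its Weyl tensor is time independent and purely
electric.
\end{result}

The first order therefore misses both the gravitomagnetic field of a rotating
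body and the radiation of a bounded source. The argument for the generality of
(\ref{g}) in \cite{JT13} diagonalizes a symmetric matrix by a Lorentz
transformation. Even when this transformation exists it depends on the point,
and in general it is not induced by a change of coordinates.

\section{Higher orders and convergence}

Let $d(0)$ be a first order solution, analytic near a point $x_0$. We proceed
in two steps, treating $\lambda$ as one more independent variable in the
Cauchy--Kovalevskaya theorem.

The first step produces exact solutions
\begin{equation}\label{fam}
\hat g=\sigma^{-2}\big(\eta+\lambda d(0)+\lambda^2b\big),
\end{equation}
with $b(x,\lambda)$ analytic near $(x_0,0)$. It is an analytic version of local
linearization stability \cite{BRS}, and we include the standard argument. Set
$b_{i4}=0$ for all $i$, and let $\mathcal G$ be the Einstein tensor plus
$\Lambda\hat g$. Since $d(0)$ is a linear field, $\lambda^{-2}\mathcal G$ is
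analytic in $\lambda$. At $\lambda=0$ it is affine in $b$ and its derivatives.

The constraints $\mathcal G^4{}_i=0$ on the slice $x^4=x_0^4$ involve $b$ with
at most two spatial derivatives, and $\dot b=\partial_4b$ with at most one. At
$\lambda=0$ their principal parts are non-zero multiples of
\[
\sum_{l\le3}(\partial_l\dot b_{lj}-\partial_j\dot b_{ll})\quad(j\le3),\qquad
\sum_{j,l\le3}(\partial_j\partial_lb_{jl}-\partial_j^2b_{ll}).
\]
Put all the initial data equal to zero except
$\dot b_{13},\dot b_{23},\dot b_{11},b_{11}$. By the implicit function theorem
the constraints can be solved for $\partial_3\dot b_{13}$,
$\partial_3\dot b_{23}$, $\partial_3\dot b_{11}$ and $\partial_3^2b_{11}$. They
are then in Cauchy--Kovalevskaya form in the direction $x^3$, and have an
analytic solution.

In the same way, the six equations $\lambda^{-2}(R_{jl}-\Lambda\hat g_{jl})=0$
with $j,l\le3$ can be solved for $\partial_4^2b_{jl}$, and they determine $b$
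off the slice. Once they hold, all the components of $\mathcal G$ are linear
combinations of the $\mathcal G^4{}_i$. The contracted Bianchi identity becomes
a linear homogeneous Cauchy--Kovalevskaya system for these four functions, with
zero data. Hence $\mathcal G=0$.

The second step brings any analytic family (\ref{fam}) to the form (\ref{g}).
Pull $\hat g$ back by $x\mapsto x+\lambda^2v(x,\lambda)$, write
$d=d(0)+\lambda d'$, equate to (\ref{g}) and divide by $\lambda^2$. This gives
ten equations, analytic in $x,\lambda,v,\partial v,d',a$. At $\lambda=0$ they
read
\begin{equation}\label{match}
b_{ij}+\partial_iv_j+\partial_jv_i
-\frac{2\eta_{ij}}{\sigma}\sum_l\epsilon_l\sigma_lv_l
=d'_{ij}+\frac14\sum_l\epsilon_l\big(d(0)+a\big)_{il}\big(d(0)+a\big)_{jl}.
\end{equation}
From here on the labelling of the axes is arbitrary. We choose
$a_{14}=a_{24}=a_{34}=0$ and $a_{23}=\alpha$, a constant. By (\ref{off}), the
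off-diagonal entries of the last sum vanish if one index is 4. The entries
$12$, $13$ and $23$ are respectively
\begin{gather*}
2(u_2-u_1)a_{12}+\epsilon_3\alpha\,a_{13},\qquad
2(u_3-u_1)a_{13}-\epsilon_2\alpha\,a_{12},\\
2(u_3-u_2)\alpha+\epsilon_1a_{12}a_{13}.
\end{gather*}
Pick an affine vector $v^{(0)}$, vanishing at $x_0$, and a value of $d'$ such
that (\ref{match}) holds at $x_0$ with $a_{12}=a_{13}=0$. This is possible
because the first derivatives of $v^{(0)}$ are free.

Now use $\tau=\sum(x^i-x_0^i)$ and $x^1,x^2,x^3$ as coordinates, and let
$z_i=\partial_\tau v_i$. At the chosen point, the Jacobian of the ten equations
with respect to $z$, $(a_{12},a_{13})$ and $d'$ is block triangular:
\begin{itemize}
\item The equations $23,14,24,34$ contribute the invertible map
\[
z\mapsto(z_2+z_3,\;z_1+z_4,\;z_2+z_4,\;z_3+z_4).
\]
Their derivatives with respect to the other unknowns vanish.
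\item The equations $12,13$ do not contain $d'$. Their determinant with respect
to $(a_{12},a_{13})$ is a non-zero multiple of
\begin{equation}\label{det}
4(u_2-u_1)(u_3-u_1)+\epsilon_2\epsilon_3\,\alpha^2 .
\end{equation}
\item The diagonal equations determine $d'$.
\end{itemize}
For all but at most two values of $\alpha$, (\ref{det}) is non-zero at $x_0$.
Then $\partial_\tau v$, $a_{12}$, $a_{13}$ and $d'$ are analytic functions of
$x$, $\lambda$, $v$ and the derivatives of $v$ along $\tau={\rm const}$. The
Cauchy--Kovalevskaya theorem with $v=v^{(0)}$ on $\tau=0$ completes the
construction. If the $u_i(x_0)$ are not all equal, one of them differs from at
least two others. We may then label the axes so that $u_1\ne u_2,u_3$ and take
$\alpha=0$.

\begin{result}
For any $\Lambda$, let $d(0)$ be a first order solution that is analytic near
$x_0$. Then there are series $d=\sum\lambda^nd(n)$ and $a=\sum\lambda^na(n)$,
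convergent in a neighbourhood of $x_0$ for small $|\lambda|$, for which
(\ref{g}) is an exact solution. Three components of $a$ can be taken to vanish
and a fourth to be constant. If $d(0)$ is not a multiple of $\eta$ at $x_0$,
only two components, with a common index, are needed.
\end{result}

The second step has a further consequence. Let $\hat g_\varepsilon$ be any
analytic family of solutions with $\hat g_0=g(0)$, where $\varepsilon$ may be
thought of as the gravitational constant. We allow changes of coordinates that
depend analytically on $\lambda$ and reduce to the identity at $\lambda=0$.

If we put $\varepsilon=\lambda$, as in \cite{JT13}, the family can be written
locally as (\ref{g}) if and only if its linear field satisfies
$H_{11}=H_{22}=H_{33}=0$. This follows from Result 2 and the second step.

If we put $\varepsilon=\lambda^2$, the family has the form (\ref{fam}) with
$d(0)=0$, and (\ref{det}) is non-zero for every $\alpha\ne0$. So {\it every}
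such family can be written locally as (\ref{g}). This supports the
identification of the gravitational constant with $\lambda^2$, proposed on
dimensional grounds in \cite{JT10}.

\section{The role of the antisymmetric variables}

It remains to see whether fewer components of $a$ would do. We take $\sigma=1$
and write (\ref{g}) as
\[
g=\sum_i\epsilon_ie^{2\lambda u_i}(dx^i)^2+\lambda^2b+O(\lambda^3).
\]
The diagonal of $b$ is free, through $d(1)$. Its other entries are one quarter
of (\ref{off}), evaluated on $d(0)$ and $a(0)$. Let $-\lambda^2Q$ be the
leading term of the Ricci tensor of the first, diagonal, summand. The classical
formula for orthogonal coordinates gives, for $i\ne j$,
\begin{equation}\label{Q}
Q_{ij}=\sum_{l\ne i,j}\big(\partial_iu_l\,\partial_ju_l
-\partial_ju_i\,\partial_iu_l-\partial_iu_j\,\partial_ju_l\big).
\end{equation}
The second order equation says that the linearized Ricci tensor of $b$ equals
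$Q$. That tensor is $-\frac12\Box b$ plus a symmetrized gradient, which
satisfies (\ref{Pi}). Therefore
\begin{equation}\label{obs}
\Box\,(\Pi_m-\Pi_n)\,b=-2\,(\Pi_m-\Pi_n)\,Q,\qquad m,n=1,2,3.
\end{equation}
In particular, $a(0)=0$ requires $Q$ to satisfy (\ref{Pi}).

This condition is also sufficient at second order. If it holds, Section 2 lets
us write $Q_{ij}=-\partial_iw_j-\partial_jw_i-\eta_{ij}f_i$ for some $w_i$ and
$f_i$. Since the first order Ricci tensor vanishes, $Q$ obeys the linearized
contracted Bianchi identity. This now reads
$\Box w_j=\partial_j(\frac12f-f_j)$, where $f=\sum f_i$. By (\ref{prim}) there
are functions $\psi_j$ with $\partial_j\psi_j=w_j$ and
$\Box\psi_j=\frac12f-f_j$. For $U_j=\frac12\sum\psi_i-\psi_j$ the tensor
(\ref{Ric}) equals $Q$, so $b={\rm diag}(2\epsilon_jU_j)$ is a diagonal
solution.

Consider now two plane waves $A=\exp\sum p_ix^i$ and $B=\exp\sum q_ix^i$. Here
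$p=(0,p_2,p_3,p_4)$ and $q=(q_1,0,q_3,q_4)$ are real and null, and their six
remaining components are non-zero. By (\ref{flat}),
\begin{equation}\label{two}
u=(B-A,\;A-B,\;A+B,\;A+B)
\end{equation}
is a first order solution. For $j=3,4$, equation (\ref{Q}) gives
\begin{gather*}
Q_{12}=6\,\partial_2A\,\partial_1B,\qquad
Q_{34}=2\,\partial_3(A-B)\,\partial_4(A-B),\\
Q_{1j}=2\,\partial_1B\,\partial_j(B-A),\qquad
Q_{2j}=2\,\partial_2A\,\partial_j(A-B).
\end{gather*}
With $Y=p_3p_4+q_3q_4$ it follows that $\Pi_mQ=2p_2q_1c_m\,AB$, where
\[
c_1=-Y-2p_4q_3,\qquad c_2=-Y-2p_3q_4,\qquad c_3=3Y+2p_3q_4+2p_4q_3 .
\]
These three numbers are never all equal. Indeed, $c_1=c_2$ forces
$(q_3,q_4)=\rho\,(p_3,p_4)$, and then $c_2=c_3$ becomes $2\rho^2+3\rho+2=0$,
which has no real root. For $p=(0,3,4,5)$ and $q=(4,0,3,5)$ they are pairwise
different, namely $-65$, $-75$ and $175$.

We must still check that no change of gauge removes the obstruction. Add to
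(\ref{two}) a diagonal gauge term. By (\ref{F}), its contribution to
$\partial_ju_i$, for $j\ne i$, depends only on $x^i,x^j$. The part of the
$l$-th summand of (\ref{Q}) that is quadratic in this term is thus independent
of the fourth coordinate, and does not contribute to $\Pi_mQ$. The mixed terms
are sums of products of $A$ or $B$ with functions of two variables. All of them
are annihilated by
\[
\mathcal P=\prod_{i=1,3,4}(\partial_i-p_i)\prod_{i=2,3,4}(\partial_i-q_i),
\]
whereas $\mathcal P(AB)=q_1q_3q_4\,p_2p_3p_4\,AB\ne0$. So in every gauge, and
on every open set, $\Pi_mQ\ne\Pi_nQ$ whenever $c_m\ne c_n$.

Finally, suppose that the non-zero components of $a(0)$ are among
$a_{ij},a_{lm}$, with $i,j,l,m$ distinct. By (\ref{off}) the same is true of
the off-diagonal components of $b$. Two of $\Pi_1b,\Pi_2b,\Pi_3b$ then vanish,
and (\ref{obs}) forces two of the $c_m$ to coincide.

\begin{result}
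For $\sigma=1$, a first order solution extends to second order with $a=0$ if
and only if $\Pi_1Q=\Pi_2Q=\Pi_3Q$. This fails in every gauge for all the pairs
of waves (\ref{two}). For $p=(0,3,4,5)$ and $q=(4,0,3,5)$ there is no
extension, in any gauge, with a single non-zero component of $a(0)$, or with
two that have no common index.
\end{result}

Thus both the number and the arrangement of the components in the last part of
Result 3 are optimal. The compatibility theorem of \cite{HZ} does not extend to
diagonal metrics that depend on all four coordinates. Moreover, although each
metric of the resulting exact family can be made block diagonal \cite{GV}, this
cannot be done by coordinates that depend smoothly on $\lambda$ and reduce to
the given Cartesian ones at $\lambda=0$. Indeed, such coordinates would put the
first order in block diagonal form. If it is kept diagonal, as the scheme
requires, (\ref{obs}) excludes a block diagonal second order; it is in this
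sense that we make the statement.

\section{Conclusions}

The perturbation scheme of \cite{JT13} can be carried out for every value of
the cosmological constant and to every order. Its first order is governed, up
to gauge, by one Laplace equation and three wave equations in three variables.
These are the same flat equations for all $\Lambda$, and the background
curvature enters only through the explicit formula (\ref{main}). For analytic
data the higher orders meet no obstruction and the series converges, with two
antisymmetric functions carrying the whole departure from diagonality.

The simplicity of the first order has a price, since the only isolated sources
it describes on a flat background are the static ones. Rotation and radiation
are recovered when the physical perturbation is placed at order $\lambda^2$.

Several questions remain open. Our convergence result is local, and we have not
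studied its extension to whole exterior regions. The optimality of two
components has been proved only for $\Lambda=0$. It would also be interesting
to know whether the condition of Result 4 is followed by new ones at higher
orders, as this bears on the classification of exactly diagonal vacuum metrics.

\end{document}
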